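\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\erdos}{Erd\H{o}s}
\newcommand{\real}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}
\title{A short proof of Saxton's theorem on strictly monotonic multidimensional sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saxton proved that among any $\ell^{2^n-1}+1$ points of $\real^n$ there are $\ell+1$ which, in a suitable order, are strictly increasing, strictly decreasing or constant in each coordinate. More generally, he found the exact threshold when each direction $d$ has its own length $\ell_d \geq 2$. His proof uses exterior algebra and separate arguments in low dimensions.

We give a short elementary proof of the general theorem, with no special treatment of any dimension. It rests on one observation: if every two points of a set in $\real^n$ agree in some coordinate, but no coordinate is constant on the set, then the set is covered by $(n-1)^2$ axis-parallel affine subspaces of codimension two.

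We also deduce Saxton's theorem for sequences from his theorem for sets.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof of Theorem~\ref{thm_set}, the main theorem of Saxton \cite{saxton}. The proof needs a single lemma, Lemma~\ref{lem_cover}, and both are in Section~\ref{secn_upper}. Section~\ref{secn_lower} recalls why the theorem is sharp; the upper bound does not depend on it. First we set out the problem and the earlier work.

\subsection{Non-strict monotonicity}

\erdos\ and Szekeres \cite{szekeres} showed that every real sequence with more than $ab$ terms has a non-decreasing subsequence with $a+1$ terms or a non-increasing one with $b+1$ terms. Seidenberg's proof \cite{seidenberg} labels each term with the lengths of the longest subsequences of the two kinds that end there, and notes that no label occurs twice. De Bruijn (see \cite{kruskal}) extended the theorem to higher dimensions: any set of more than $\ell^{2^{n-1}}$ points in $\real^n$ contains $\ell+1$ points that can be ordered so as to be weakly monotonic in every coordinate.

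\subsection{Strict monotonicity}

The problem changes when equality in a coordinate is counted as a third kind of behaviour. For $x \in \real^n$, let $\sgn x \in \{-1,0,1\}^n$ be the vector of signs of the coordinates of $x$.

\begin{definition}
A sequence $(x^1,\ldots,x^t)$ in $\real^n$ is \emph{strictly monotonic in direction} $d \in \{-1,0,1\}^n$ if $\sgn(x^{j+1}-x^j)=d$ for $1 \leq j < t$. A set \emph{contains} such a sequence if the terms are distinct members of the set.
\end{definition}

Reversing a sequence replaces $d$ by $-d$. For sets it is therefore enough to use the directions in $D_n$, the set of non-zero vectors in $\{-1,0,1\}^n$ whose first non-zero entry is $1$. Write $N(d)=\{i \in [n] : d_i \neq 0\}$ for the support of $d$. For non-empty $I \subset [n]$ put
\[ D(I) = \{ d \in D_n : N(d) = I \}, \]
so that $|D(I)| = 2^{|I|-1}$.

\subsection{Strict monotonicity in sets}

Fix positive integers $(\ell_d)_{d \in D_n}$. Following \cite{saxton}, we say that $S \subset \real^n$ is \emph{good} if, for each $d \in D_n$, every strictly monotonic sequence in $S$ in direction $d$ has at most $\ell_d$ terms. Subsets of good sets are good. Put $\lambda_\emptyset = 1$ and, for non-empty $I \subset [n]$,
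\begin{equation}
\label{eqn_lambda}
m_I = \prod_{d \in D(I)} \ell_d, \qquad \lambda_I = m_I \cdot \max_{i \in I} \lambda_{I \setminus \{i\}}.
\end{equation}
By a \emph{chain} in $[n]$ we mean sets $I_1 \subset \cdots \subset I_n = [n]$ with $|I_t| = t$. Unwinding the recursion gives
\begin{equation}
\label{eqn_chain}
\lambda_{[n]} = \max \prod_{t=1}^n m_{I_t},
\end{equation}
the maximum being over all chains. When every $\ell_d$ equals $\ell$, this is $\ell^{2^n-1}$.

\begin{theorem}
\label{thm_set}
(Saxton \cite{saxton}; sets.) Suppose that $\ell_d \geq 2$ for every $d \in D_n$. If $S \subset \real^n$ and
\[ |S| > \lambda_{[n]}, \]
then for some $d \in D_n$ there is a strictly monotonic sequence in $S$ with direction $d$ and length $\ell_d+1$. In particular, for $\ell \geq 2$, any set of more than $\ell^{2^n-1}$ points contains a strictly monotonic sequence of length $\ell+1$.
\end{theorem}

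The last assertion is trivially true for $\ell=1$ as well. Saxton applied the case $\ell = 3$ to the pillage games of Jordan \cite{jordan}, showing that a stable set for $n$ players has at most $3^{2^n-1}$ elements.

The only earlier proof of Theorem~\ref{thm_set} that we know is the original one. It reduces the problem to sets in which every two points agree in some coordinate, and covers such a set by a minimal intersecting system of axis-parallel subspaces. The system is controlled by a theorem on pairs of points, proved with exterior algebra. A weighted count of the subspaces then requires separate arguments for $n=2$, $3$ and $4$ (the last using Hall's theorem), a numerical check for $n=5,6,7$, and an estimate for $n \geq 8$.

We keep Saxton's reduction, carried out here with Seidenberg's labels, and his plan of applying induction inside the subspaces of a cover. The difference is the cover. We write down $(n-1)^2$ subspaces directly, all of codimension two. After that, the only estimate needed is $t^2 \leq 2^{2^{t-1}}$.

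The cover is found by a branching argument that is standard for intersecting families and is used, for instance, by \erdos\ and Lov\'asz \cite{erdoslovasz}. It is a partite analogue of the known fact that an intersecting family of $k$-sets with no common element has at most $k^2-k+1$ transversals of size two; see Frankl \cite{frankl} and Frankl, Ota and Tokushige \cite{fot}. We claim no novelty for that technique. Our contribution is to show that it suffices for Theorem~\ref{thm_set}.

\subsection{Strict monotonicity in sequences}

For subsequences of a given sequence in $\real^n$, all $3^n$ directions must be considered. Given lengths $(\ell_d)_{d \in \{-1,0,1\}^n}$, define lengths on $D_{n+1}$ by
\[ \ell^*_{(1,d)} = \ell_d \quad (d \in \{-1,0,1\}^n), \qquad \ell^*_{(0,d)} = 1 \quad (d \in D_n), \]
and let $m^*_I$ and $\lambda^*_I$ be the numbers that (\ref{eqn_lambda}) assigns to them.

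\begin{theorem}
\label{thm_seq}
(Saxton \cite{saxton}; sequences.) Suppose that $\ell_d \geq 2$ for every $d \in \{-1,0,1\}^n$. Any sequence in $\real^n$ with more than $\lambda^*_{[n+1]}$ terms has, for some $d$, a strictly monotonic subsequence with direction $d$ and length $\ell_d+1$.
\end{theorem}

When every $\ell_d$ equals $\ell$, the threshold is $\ell^{2^{n+1}-1}$. Since some of the lengths $\ell^*_d$ equal $1$, Theorem~\ref{thm_seq} is obtained in \cite{saxton} by re-examining the proof of Theorem~\ref{thm_set}. We show that it follows from the statement alone.

\section{Lower bound construction}
\label{secn_lower}

The following is Saxton's recursive construction, written in closed form. Sauermann and Zakharov \cite[Theorem 2.1]{sz} use the same formula for directions of full support.

\begin{lemma}
\label{lem_construction}
For any positive integers $(\ell_d)_{d \in D_n}$ and any chain $I_1 \subset \cdots \subset I_n$, there is a good set of size $\prod_t m_{I_t}$ whose points take distinct values in the coordinate belonging to $I_1$.
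\end{lemma}

\begin{proof}
List the members of $D(I_1)$, then those of $D(I_2)$, and so on, as $d^1,\ldots,d^M$. Let $K \geq 2$ be at least as large as every $\ell_d$. For each integer vector $a=(a_1,\ldots,a_M)$ with $0 \leq a_s < \ell_{d^s}$ for all $s$, put
\[ p(a) = \sum_{s=1}^M a_s K^s d^s. \]
There are $\prod_t m_{I_t}$ such vectors $a$.

Let $a \neq b$, let $s$ be the last index at which they differ, and suppose that $a_s < b_s$. Then
\begin{equation}
\label{eqn_sign}
\sgn (p(b)-p(a)) = d^s.
\end{equation}
Indeed, in a coordinate outside $N(d^s)$, all of $d^1,\ldots,d^s$ vanish. In a coordinate inside $N(d^s)$, the $s$th term of $p(b)-p(a)$ has absolute value at least $K^s$, while the earlier terms contribute at most $(K-1)(K+\cdots+K^{s-1}) < K^s$.

As $I_1 \subset N(d^s)$, the points $p(a)$ are distinct in the coordinate belonging to $I_1$. Now take a strictly monotonic sequence of two or more of these points, in direction $d \in D_n$. No $-d^s$ lies in $D_n$, so (\ref{eqn_sign}) shows that $d=d^s$ for a unique $s$, and that $a_s$ increases strictly along the sequence. Hence the sequence has at most $\ell_d$ terms.
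\end{proof}

A chain attaining the maximum in (\ref{eqn_chain}) gives a good set of size $\lambda_{[n]}$, so Theorem~\ref{thm_set} is sharp.

\section{Proof of the upper bound}
\label{secn_upper}

\subsection{Covering by flats}

\begin{definition}
For $I \subset [n]$, an \emph{$I$-flat} is a subset of $\real^n$ obtained by fixing the value of each coordinate outside $I$ and leaving the coordinates in $I$ free.
\end{definition}

\begin{lemma}
\label{lem_cover}
Let $|I| = k \geq 1$, and let $V$ be a subset of an $I$-flat $F$. Suppose that every two points of $V$ agree in some coordinate in $I$, and that no coordinate in $I$ is constant on $V$. Then $k \geq 2$, and $V$ is covered by at most $(k-1)^2$ flats, each of which is an $(I \setminus \{i,j\})$-flat for some distinct $i,j \in I$.
\end{lemma}

\begin{proof}
Fix distinct points $x,y \in V$, and let
\[ A = \{ i \in I : x_i = y_i \}, \qquad B = I \setminus A. \]
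Both sets are non-empty, so $k \geq 2$ and $|A||B| \geq k-1$. For each $i \in I$ choose $w^i \in V$ with $w^i_i \neq x_i$, taking $w^i = y$ when $i \in B$. For distinct $i,j \in I$, consider the $(I \setminus \{i,j\})$-flat
\[ F_{ij} = \{ z \in F : z_i = x_i, \ z_j = w^i_j \}. \]

Let $z \in V$. Choose $i \in I$ with $z_i = x_i$, taking $i \in A$ if possible. Then choose $j \in I$ with $z_j = w^i_j$. We have $j \neq i$, because $z_i = x_i \neq w^i_i$, and so $z \in F_{ij}$. Moreover $(i,j) \notin B \times A$: otherwise $z_j = y_j = x_j$ with $j \in A$, and we would have chosen $i$ in $A$.

Thus $V$ is covered by the flats $F_{ij}$ with $(i,j) \notin B \times A$. The number of these pairs is $k(k-1) - |A||B| \leq (k-1)^2$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm_set}]
Since every $\ell_d$ is at least $2$, each non-empty $J \subset [n]$ satisfies
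\begin{equation}
\label{eqn_square}
m_J \geq 2^{2^{|J|-1}} \geq |J|^2.
\end{equation}
(The second inequality is clear for $|J|=1$. For $t = |J| \geq 2$, square $t \leq 2^{t-1} \leq 2^{2^{t-2}}$.)

We show by induction on $k=|I|$ that a good subset $S$ of an $I$-flat has at most $\lambda_I$ points. The theorem is the case $I=[n]$. For $k=0$ the flat is a single point. Let $k \geq 1$, and put $\Lambda = \max_{i \in I} \lambda_{I \setminus \{i\}}$.

For $x \in S$ and $d \in D(I)$, let $r_d(x) \in [\ell_d]$ be the greatest length of a strictly monotonic sequence in $S$ that has direction $d$ and ends at $x$. Label $x$ with $(r_d(x))_{d \in D(I)}$. There are at most $m_I$ labels and $\lambda_I = m_I \Lambda$, so it is enough to prove that the set $V$ of points with any one label has $|V| \leq \Lambda$.

Suppose that $x,y \in S$ differ in every coordinate in $I$. After exchanging them if necessary, $d = \sgn(y-x)$ lies in $D(I)$, and then $r_d(y) > r_d(x)$. Hence every two points of $V$ agree in some coordinate in $I$.

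If some coordinate $i \in I$ is constant on $V$, then $|V| \leq \lambda_{I \setminus \{i\}} \leq \Lambda$ by induction. If not, Lemma~\ref{lem_cover} covers $V$ by at most $(k-1)^2$ flats. By induction, (\ref{eqn_lambda}) and (\ref{eqn_square}), the number of points of $V$ in an $(I \setminus \{i,j\})$-flat is at most
\[ \lambda_{I \setminus \{i,j\}} \leq \frac{\lambda_{I \setminus \{i\}}}{m_{I \setminus \{i\}}} \leq \frac{\Lambda}{(k-1)^2}. \]
So again $|V| \leq \Lambda$.
\end{proof}

The hypothesis $\ell_d \geq 2$ was used only through (\ref{eqn_square}). Theorem~\ref{thm_set} therefore holds for all positive integers $(\ell_d)$ such that $m_J \geq |J|^2$ for every non-empty proper subset $J$ of $[n]$. Some condition is necessary, as Saxton observed: the three unit vectors in $\real^3$ form a good set when $\ell_d=2$ for the three directions between them and $\ell_d=1$ otherwise, although $\lambda_{[3]}=2$.

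\begin{proof}[Proof of Theorem \ref{thm_seq}]
Let $(x^j)$ be a sequence with no subsequence of the required kind. Then $T=\{(j,x^j)\} \subset \real^{n+1}$ is good for the lengths $\ell^*$. It remains good for the lengths $\ell'$ obtained from $\ell^*$ by raising each $\ell^*_{(0,d)}$ from $1$ to $2$. Define $m'_I$ and $\lambda'_I$ from $\ell'$ by (\ref{eqn_lambda}). Theorem~\ref{thm_set} gives $|T| \leq \lambda'_{[n+1]}$, so it suffices to prove that $\lambda'_{[n+1]} = \lambda^*_{[n+1]}$.

Take a chain $(I_t)$ in $[n+1]$ attaining $\lambda'_{[n+1]}$ in (\ref{eqn_chain}), and put $I_0=\emptyset$. Let $J_t = I_t$ if $1 \in I_t$, and $J_t = I_{t-1} \cup \{1\}$ otherwise. Then $(J_t)$ is a chain with $J_1=\{1\}$. If $1 \in I_t$ then $m'_{I_t} = m^*_{J_t}$, and otherwise $m'_{I_t} = 2^{2^{t-1}} \leq m^*_{J_t}$. Hence
\[ \lambda'_{[n+1]} \leq \prod_{t=1}^{n+1} m^*_{J_t} \leq \lambda^*_{[n+1]} \leq \lambda'_{[n+1]}, \]
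and equality holds throughout.
\end{proof}

This also shows that Theorem~\ref{thm_seq} is sharp. Lemma~\ref{lem_construction}, applied to $\ell^*$ and the chain $(J_t)$, gives a good set of $\lambda^*_{[n+1]}$ points with distinct first coordinates. Sorting the points by that coordinate and then deleting it gives a sequence of the same length with no subsequence of the required kind.

\end{document}
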